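\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\quad$\blacksquare$\medskip}

\begin{document}

\title{Curvature Rigidity of Volume Preserving Diffeomorphism Groups
and the Symmetries of an Ideal Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The curvature tensor of the group of volume preserving diffeomorphisms
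of a compact Riemannian manifold, taken at one point, determines the
manifold up to scale. So does the topological conjugacy class of the
Lagrangian flow of an ideal fluid near rest. Apart from an explicit
flat factor, every homeomorphism of the configuration space that
preserves fluid motions, or the $L^2$ distance, is composed of a
particle relabeling and a similarity of the container.
\end{abstract}

\section{Introduction}

The purpose of this paper is to find the symmetries of the
configuration space of an ideal incompressible fluid, and to show that
the motions of the fluid determine its container. Let $M$ and $N$ be
compact connected oriented Riemannian manifolds of dimension at least
two, with or without boundary. By \cite{Ar1966} and \cite{EbMa1970},
the motions of a fluid filling $M$ are the geodesics of the $L^2$
metric on the group $\D(M)$ of volume preserving
$H^s$-diffeomorphisms. We prove the following.
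\begin{enumerate}
\item[(A)] If the curvature tensors of $\D(M)$ and $\D(N)$ at the
identity are linearly isomorphic, or if the geodesic flows are
topologically conjugate near a state of rest, then $M$ and $N$ are
homothetic (Theorems \ref{rigidity} and \ref{conjugacy}).
\item[(B)] A homeomorphism between open subsets of $\D(M)$ and $\D(N)$
that preserves fluid motions has locally the form
\[
\eta\longmapsto\phi\circ e^{c(\eta)}\circ\eta\circ\varphi ,
\]
where $\phi$ is a homothety and $\varphi$ is a relabeling (Theorem
\ref{symmetries}). The function $c$ takes values in an explicit space
$\p(M)$ of Killing fields. This space is zero unless $M$ has a parallel
vector field tangent to the boundary or is a rotationally symmetric
flat disc or annulus.
\item[(C)] The homeomorphisms that preserve the $L^2$ geodesic distance
are locally those for which $\phi$ is an isometry and $c$ comes from an
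orthogonal map of $\p(M)$ (Theorem \ref{isometries}).
\end{enumerate}

The question comes from reduction theory. \cite{GBRa2006} reduce the
geodesic flow of $\D(M)$ in two stages, first by the relabelings and
then by the isometries of $M$, and build the weak calculus that the
second stage requires. Slices and singular reduction in infinite
dimensions were developed further by \cite{DiRu2018,DiRu2024}. In these
works the symmetry group is given in advance. Statements (B) and (C)
tell us what the whole group is, and hence whether a third stage exists.

We recall what happens for a finite dimensional Lie group with a right
invariant metric.
\begin{enumerate}
\item[(i)] A distance preserving bijection is smooth \citep{MySt1939}.
Its differential at a point determines it on the component of that
point, and preserves the curvature tensor.
\item[(ii)] An isometry need not respect the group law. For a
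bi-invariant metric, for instance, the inversion is an isometry.
\item[(iii)] The metric need not determine the group. The group of
motions of the plane has a flat invariant metric, and so is locally
isometric to $\R^3$.
\end{enumerate}
By (ii) and (iii), there is no formal reason for a symmetry of the
fluid to act on the particles at all. The main task is to recover the
points of $M$ from the curvature of $\D(M)$. Two examples show what the
answer has to contain.

\medskip
\noindent\textbf{First example: relabelings and similarities}
\medskip

Let $\phi:M\to N$ be a \textbf{homothety}, that is, a diffeomorphism
that multiplies the metric by a constant. Let $\varphi:N\to M$ be an
$H^s$-diffeomorphism with $\phi\circ\varphi\in\D(N)$. Then
$\eta\mapsto\phi\circ\eta\circ\varphi$ takes fluid motions to fluid
motions. For $M=N$ these maps include the two commuting actions of
\cite{GBRa2006}.

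\medskip
\noindent\textbf{Second example: the flat torus and the disc}
\medskip

On a flat torus let $\mathbf m(\eta)$ be the mean displacement of the
particles. The map $\eta\mapsto\eta-2\mathbf m(\eta)$ reverses the
motion of the center of mass and leaves the relative motion unchanged.
It is an isometry, and it is not one of the maps of the first example.
The Euclidean disc has a similar symmetry, with a mean rotation angle
in place of the mean displacement. Both come from classical facts,
Galilean invariance and the invariance of planar flow under a uniform
rotation of the frame. Our results say that all the additional
isometries are of this kind.

\medskip

Earlier rigidity theorems for diffeomorphism groups start from the
algebraic structure. They show that an isomorphism of Lie algebras of
vector fields, or of abstract groups, is induced by a diffeomorphism
\citep{ShPu1954,Ba1997}. We assume no compatibility with the group law.
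The symmetries of the Euler equations that are given by differential
expressions were studied by \cite{Ol1982} and recently by
\cite{Sh2026}. We make no locality assumption. Isometry groups are
known for several other infinite dimensional spaces, among them
Wasserstein spaces \citep{Kl2010}, where exotic isometries like those
of the second example occur, spaces of K\"ahler potentials
\citep{Le2019,Da2021}, and the space of Riemannian metrics
\citep{Len2025}. For $\D(M)$, \cite{KhMiSh2023} point out that it is
not a symmetric space, and \cite{DrHeMi2026} study its distance
geometry on tori. We know of no previous determination of its
isometries, or of $M$ from its geometry.

Two ideas in the proof are borrowed. Testing the curvature on small
scale fields goes back to \cite{Ro1992}. Recovering a map of points
from an operator that preserves disjointness is a standard method; see
\cite{Pe1960} and \cite{Are2002}. The observation that links them is
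that the Jacobi operator of two disjointly supported fields is compact,
while its symbol has a double pole that detects their deformation
tensors.

Section 2 recalls the curvature of $\D(M)$ and introduces the flat
factor. In Section 3 we compute the symbol of the Jacobi operators.
Section 4 shows that an isomorphism of curvature tensors comes from a
homothety. Section 5 treats the maps that preserve geodesics, and
Section 6 contains the statements about fluids.

\section{The configuration space and its curvature}

Throughout, $n=\dim M$ and $s$ is an integer with
$s>\frac12\max(\dim M,\dim N)+2$. Let $\mu$ be the Riemannian volume
form, and let $V=V(M)$ be the space of divergence free $H^s$ vector
fields tangent to $\partial M$. Smooth fields are dense in $V$. We
write $\langle\,,\rangle$ for the $L^2$ product and a dot for the
pointwise one. Let $Q$ be the $L^2$ projection onto gradients and put
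$P=I-Q$. Both are bounded on the Sobolev spaces of nonnegative order.

We regard $\nabla u$ as the endomorphism $z\mapsto\nabla_zu$, and write
\[
\Def u=\tfrac12\big(\nabla u+(\nabla u)^T\big).
\]
For $u\in V$ this tensor is traceless and of class $C^1$. The Killing
fields on a connected open set form a space of dimension at most
$n(n+1)/2$, and such a field is zero if it vanishes on a nonempty open
subset.

Near each point there are coordinates in which $\mu=dx$ and the
boundary, if present, is $x_n=0$. At an interior point we call them
\textbf{adapted} if, in addition, the point is the origin and the
metric is Euclidean there. If $\beta$ is a cutoff of $x_n^2$, the field
$\partial_n\beta\,\partial_1-\partial_1\beta\,\partial_n$ lies in $V$.
It vanishes at the origin and its derivative there is nonzero and
nilpotent. Hence every point $x\in M$ has \textbf{test fields}: smooth
$u\in V$ with support arbitrarily near $x$ and $\Def u(x)\ne0$.

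By \cite{EbMa1970}, $\D=\D(M)$ is a Hilbert manifold and a topological
group with $T_e\D=V$. Its right invariant $L^2$ metric has a smooth
Levi-Civita connection, given on right invariant fields by
$P\nabla_uv$. The inverse function theorem then has the usual
consequence. Each point has a neighborhood in which any two points are
joined by a \textbf{short} geodesic depending smoothly on them, and
every geodesic contained in this neighborhood is short.

Put $S(u,v)=Q\nabla_uv$. This is symmetric, because $[u,v]$ is
divergence free and tangent to the boundary. Elliptic regularity for
the Neumann problem gives $S(u,v)\in H^s$. The curvature of the
connection at $e$ is the bounded trilinear map $R:V^3\to V$ given by
\begin{equation}\label{curv}
R(z,u)v=P\big(R^M(z,u)v-\nabla_zS(u,v)+\nabla_uS(z,v)\big),
\end{equation}
where $R^M(z,u)=[\nabla_z,\nabla_u]-\nabla_{[z,u]}$; see \cite{Mi1993}.
It has the usual symmetries with respect to $\langle\,,\rangle$. Define
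the \textbf{Jacobi operators}
\[
J_{u,v}z=\tfrac12\big(R(z,u)v+R(z,v)u\big).
\]
Since $P\nabla_u\nabla f=-P((\nabla u)^T\nabla f)$, we have
\begin{equation}\label{jacobi}
J_{u,v}z=P\Big(H_{u,v}z-\tfrac12(\nabla u)^TQ\nabla_zv
-\tfrac12(\nabla v)^TQ\nabla_zu\Big),
\end{equation}
where $H_{u,v}$ is the continuous symmetric endomorphism field
\[
H_{u,v}z=\tfrac12\big(R^M(z,u)v+R^M(z,v)u\big)-\nabla_zS(u,v).
\]

\begin{definition}
If $n\ge3$, let $\p=\p(M)$ be the space of parallel vector fields
tangent to $\partial M$. If $n=2$, let $\p$ be the space of Killing
fields tangent to $\partial M$ that have constant vorticity. We write
$e^K$ for the time one flow of $K\in\p$, and $\pr$ for the $L^2$
projection onto $\p$.
\end{definition}

\begin{lemma}\label{flat}
For $K\in\p$ and $v\in V$ we have $P\nabla_vK=0$. Consequently:
\begin{enumerate}
\item[{\rm (i)}] $\p$ is abelian, and $R$ vanishes if one of its
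arguments is in $\p$;
\item[{\rm (ii)}] near each point of $\D$ there is a smooth $\p$-valued
function $\mathbf m$, unique up to a constant, with
$d\mathbf m(u\circ\eta)=\pr u$, and it is affine along geodesics;
\item[{\rm (iii)}] if $\eta(t)$ is a geodesic and $K_0,K\in\p$, then
$e^{K_0+tK}\circ\eta(t)$ is a geodesic.
\end{enumerate}
\end{lemma}

\pf The first claim is clear if $K$ is parallel. Otherwise $n=2$ and
$\nabla K=\Omega j$, where $j$ is the rotation by a right angle and
$\Omega\ne0$ is constant. By Stokes' theorem
$\partial M\ne\varnothing$. The zeros of $K$ have index one, and
tangency prevents them from lying on $\partial M$. So the Euler
characteristic is nonnegative and $M$ is a disc or an annulus. It is
flat, since $\nabla^2K=0$. On such a surface every $v\in V$ has a
stream function, so $\nabla_vK=\Omega jv$ is a gradient.

Thus the right invariant field $\eta\mapsto K\circ\eta$ is parallel on
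$\D$. This gives (i). The dual one-form is parallel, hence closed,
which gives (ii). For (iii), let $u$ be the Eulerian velocity of $\eta$
and put $\tilde u=(e^{K_0+tK})_*u$. The new curve has velocity
$w=K+\tilde u$, and
\[
\partial_tw=-[K,\tilde u]-P\nabla_{\tilde u}\tilde u=-P\nabla_ww ,
\]
because $P\nabla_wK=0$ and $P\nabla_K\tilde u=[K,\tilde u]$.\eop

\section{The locality theorem and its consequences}

Fix an interior point $x$ and adapted coordinates. For
$U\in L^2(\R^n,\R^n)$ and $r>0$, let $[U]_r$ be the field equal to
$r^{-n/2}U(\cdot/r)$ in the chart and to zero outside it. A family of
fields $z_r$, indexed by a sequence $r\to0$, has \textbf{profile} $U$
at $x$ if $\|z_r-[U]_r\|_{L^2}\to0$. The $L^2$ products of two such
families converge to the Euclidean product of their profiles.

Let $\mathcal T$ be the space of smooth compactly supported divergence
free fields on $\R^n$. If $U\in\mathcal T$, then $[U]_r\in V$ for small
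$r$. For $\xi\ne0$, let $\Pi_\xi$ be the orthogonal projection onto
$\xi^\perp$. With $L=\nabla u(x)$ and $L'=\nabla v(x)$, define the
\textbf{symbol}
\[
\sigma_{u,v}(x,\xi)=\Pi_\xi\left(H_{u,v}(x)
-\frac{L^T\xi\otimes L'^T\xi+L'^T\xi\otimes L^T\xi}{2|\xi|^2}\right)\Pi_\xi .
\]
Taking the trace, we find
\begin{equation}\label{trace}
|\xi|^4\tr\sigma_{u,v}(x,\xi)
=\big(\xi\cdot\Def u(x)\xi\big)\big(\xi\cdot\Def v(x)\xi\big)+|\xi|^2q(\xi),
\end{equation}
where $q$ is a quadratic form. We shall use that $|\xi|^2$ is prime in
$\R[\xi]$, and that it divides no nonzero traceless quadratic form.

\begin{lemma}\label{profile}
If $z_r\in V$ has the divergence free profile $U$ at $x$, then
$J_{u,v}z_r$ has the profile $\sigma_{u,v}(x,D)U$.
\end{lemma}

\pf A continuous endomorphism field acts on profiles by its value at
$x$. By \eqref{jacobi}, it suffices to show that $P$ acts on profiles
as the multiplier $\Pi_D$. For $U\in\mathcal T$ we have
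$P[U]_r=[U]_r$. If $U$ is the Euclidean gradient of a test function,
then $[U]_r$ differs from a Riemannian gradient by $o(1)$ in $L^2$, so
$P[U]_r\to0$. These two kinds of fields span a dense subspace of
$L^2$.\eop

\begin{theorem}[Locality theorem]\label{locality}
Let $u,v\in V$.
\begin{enumerate}
\item[{\rm (i)}] If $u$ and $v$ have disjoint supports, then $J_{u,v}$
is a compact operator on $V$.
\item[{\rm (ii)}] If $J_{u,v}$ is compact on $V$, then $\sigma_{u,v}=0$
at all interior points. Moreover, at every $x\in M$ either
$\Def u(x)=0$ or $\Def v(x)=0$.
\end{enumerate}
\end{theorem}

\pf (i) Here $H_{u,v}=0$. By \eqref{curv},
\[
2J_{u,v}z=P(\nabla_u\nabla f+\nabla_v\nabla f'),\qquad
\nabla f=Q\nabla_zv,\quad\nabla f'=Q\nabla_zu .
\]
Off $\supp v$, the function $f$ is harmonic with zero Neumann data. So
all derivatives of $\nabla f$ near $\supp u$ are bounded by multiples
of $\|z\|_{L^2}$. The same holds for $f'$ near $\supp v$. Hence
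$\|J_{u,v}z\|_{H^s}\le C\|z\|_{L^2}$, and $J_{u,v}$ is compact.

(ii) Let $x$ be interior, let $U=\Delta^sU_0$ with $U_0\in\mathcal T$,
and put $z_r=[U]_r$. Then $r^sz_r\to0$ weakly in $V$, so
$\|J_{u,v}z_r\|_{H^s}=o(r^{-s})$. Integrating by parts $s$ times gives
$|\langle X,z_r\rangle|\le Cr^s\|X\|_{H^s}$ for every $X$. Therefore
$\langle J_{u,v}z_r,z_r\rangle\to0$, and Lemma \ref{profile} gives
$\langle\sigma_{u,v}(x,D)U,U\rangle=0$.

These $U$ are dense among the divergence free $L^2$ fields, and the
symbol is real, symmetric and even in $\xi$. So $\sigma_{u,v}(x,\xi)=0$.
By \eqref{trace}, $|\xi|^2$ divides a product of two traceless forms,
and one of them is zero. The last assertion extends to $\partial M$ by
continuity.\eop

The theorem cannot distinguish a field from its sum with a Killing
field. The next lemma supplies the missing information.

\begin{lemma}\label{killing}
Let $K\in V$ be a Killing field. If $J_{v,K}$ is compact for all $v$ in
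a subspace $V'\subset V$ of finite codimension, then $K\in\p$.
\end{lemma}

\pf For $v\in V'$ and orthonormal $\xi,b$ at an interior point, Theorem
\ref{locality} gives
\begin{equation}\label{vK}
b\cdot H_{v,K}b=(\xi\cdot\nabla_bv)(\xi\cdot\nabla_bK).
\end{equation}

Let $n\ge3$. For each $b$ we can choose $\xi$ orthogonal to both $b$
and $\nabla_bK$. So the left side is zero, and then the right side is
zero for every $\xi\perp b$. At a point where $\nabla K\ne0$, the
vector $\nabla_bK$ is nonzero and orthogonal to $b$ for a dense set of
$b$. Hence $\nabla_bv$ is proportional to $b$ for all $b$, and
$\nabla v=0$ there because $\nabla v$ is traceless. The fields in $V'$
cannot all be parallel on a nonempty open set. Thus $\nabla K=0$.

Let $n=2$ and put $Z=P\nabla_vK$, so that $S(v,K)=\nabla_vK-Z$. The
Killing identity $\nabla^2_{b,v}K=R^M(b,K)v$ and the skew symmetry of
$\nabla K$ give
\[
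b\cdot H_{v,K}b=b\cdot\nabla_bZ+\nabla_bv\cdot\nabla_bK .
\]
Since $\nabla_bK$ is proportional to $\xi$, equation \eqref{vK} says
that $\Def Z=0$. So the map $v\mapsto P\nabla_vK$ has finite rank. If
$\nabla K=\Omega j$, the vorticity of $P\nabla_vK$ is
$\operatorname{div}(\Omega v)=d\Omega(v)$. The map
$v\mapsto d\Omega(v)$ has finite rank only if $d\Omega=0$.\eop

\section{Geometric properties of curvature isomorphisms}

\begin{definition}
A \textbf{curvature isomorphism} is a bounded linear bijection
$A:V(M)\to V(N)$ such that $A(R(z,u)v)=R(Az,Au)Av$ for all $z,u,v$.
\end{definition}

We do not ask that $A$ be continuous in $L^2$. If $\phi:M\to N$ is a
homothety, then $\pm\phi_*$ are curvature isomorphisms. For the rest of
this section we fix a curvature isomorphism $A$. For $y\in N$ put
\[
\lambda_y(u)=\Def(Au)(y),\qquad u\in V(M).
\]
Since $J_{Au,Av}=AJ_{u,v}A^{-1}$, Theorem \ref{locality} shows that
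\begin{equation}\label{disjoint}
\supp u\cap\supp v=\varnothing\quad\Longrightarrow\quad
\lambda_y(u)=0\ \text{ or }\ \lambda_y(v)=0 .
\end{equation}
We say that $x\in M$ \textbf{carries} $\lambda_y$ if every neighborhood
of $x$ contains the support of some $u$ with $\lambda_y(u)\neq0$. By
\eqref{disjoint}, $\lambda_y$ then annihilates every field that
vanishes near $x$. So there is at most one carrier, and we denote it by
$\psi(y)$. Let $F_N$ be the set of $y$ that have no carrier. The same
construction for $A^{-1}$ gives a set $F_M$ and a map
$\phi:M\setminus F_M\to N$.

\begin{lemma}\label{carrier}
\begin{enumerate}
\item[{\rm (i)}] $F_N$ is finite, and $\psi$ is continuous on
$N\setminus F_N$.
\item[{\rm (ii)}] If $y\notin F_N$ and $u$ is smooth, then
$\lambda_y(u)$ depends only on the $s$-jet of $u$ at $\psi(y)$.
\item[{\rm (iii)}] The set $N_1=\{y\notin F_N\mid\psi(y)\notin F_M\}$
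is open and dense. The map $\psi$ is a homeomorphism from $N_1$ onto
the analogous set $M_1$, with inverse $\phi$.
\end{enumerate}
In particular $\dim N=n$, and $\psi|N_1$ preserves interior points.
\end{lemma}

\pf We first note a fact about independence. Given distinct points of
$N$, apply $A^{-1}$ to disjointly supported test fields at these
points. We see that the components of the corresponding $\lambda_y$
span a space of dimension at least the number of points. So for an
infinite set of $y$ they span an infinite dimensional space.

(i) Let $y\in F_N$. Then $M$ has a finite open cover such that
$\lambda_y$ annihilates the fields supported in any one member. Let $u$
be smooth, and suppose that the class of $\iota_u\mu$ in
$H^{n-1}(M,\partial M)$ is zero. Then $\iota_u\mu=d\beta$, where
$\beta$ pulls back to zero on $\partial M$. Multiplying $\beta$ by a
partition of unity shows that $\lambda_y(u)=0$. So the components of
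$\lambda_y$ lie in a fixed finite dimensional space, and $F_N$ is
finite.

Given $y_0\notin F_N$, choose $u$ with support near $\psi(y_0)$ and
$\lambda_{y_0}(u)\ne0$. For $y$ near $y_0$ we have $\lambda_y(u)\ne0$,
so $\psi(y)\in\supp u$. This proves continuity.

(ii) Suppose that the $s$-jet of $u$ at $\psi(y)$ is zero. In a ball or
half ball centered there, the radial homotopy formula gives
$\iota_u\mu=d\beta$. Here $\beta=O(|x|^{s+2})$, and $\beta$ pulls back
to zero on the boundary. Let $\chi$ be a cutoff equal to one near the
origin, and define $u_r$ by
$\iota_{u_r}\mu=d(\chi(\cdot/r)\beta)$. Then $u-u_r$ vanishes near
$\psi(y)$, and $u_r\to0$ in $V$. So $\lambda_y(u)=0$.

(iii) By (ii) and the independence above, $\psi$ is not constant on any
nonempty open set. Since $F_M$ is finite, $N_1$ is open and dense.

Let $y\in N_1$ and $x=\psi(y)$, and suppose that $\phi(x)\ne y$. Choose
small connected neighborhoods $B'$ of $x$ and $B$ of $y$ with
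$\phi(B')\cap\overline B=\varnothing$ and $\psi(B)\subset B'$. If $w$
is supported in $B$, then $A^{-1}w$ is a Killing field on $B'$. Such
$w$ form an infinite dimensional space, so there is a nonzero one with
$A^{-1}w=0$ on $B'$. But then $\Def w=0$ on $B$, and so everywhere.
This forces $w=0$, a contradiction. Hence $\phi\circ\psi$ is the
identity on $N_1$, and by symmetry $\psi\circ\phi$ is the identity on
$M_1$. The last statement is the invariance of domain.\eop

Let $y\in N_1$ be interior, and use coordinates with $\mu=dx$ near
$\psi(y)$. Let $\mathcal P_l$ be the space of divergence free
polynomial fields that are homogeneous of degree $l$. Denote by
$\tau_lu(x)\in\mathcal P_l$ the Taylor term of degree $l$ of $u$ at
$x$. By Lemma \ref{carrier}(ii), there are linear maps $\Lambda^l_y$ on
$\mathcal P_l$ such that for smooth $u$
\begin{equation}\label{jet}
\lambda_y(u)=\sum_{l=0}^{s}\Lambda^l_y\big(\tau_lu(\psi(y))\big).
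\end{equation}
Applying this to cutoffs of polynomial fields shows that the
$\Lambda_y^l$ are continuous in $y$. The \textbf{order} of $\lambda_y$
is the largest $l$ with $\Lambda^l_y\neq0$. It is bounded and lower
semicontinuous, so it is locally constant on an open dense set.

We call $y$ \textbf{regular} if the order is constant near $y$, and the
order of the corresponding functional for $A^{-1}$ is constant near
$\psi(y)$. The regular points form an open dense subset of $N$.

\begin{lemma}\label{C1}
Near a regular point, $\psi$ is a $C^1$ diffeomorphism.
\end{lemma}

\pf Let $\ell$ be the order. Let $\Xi(x,\Lambda^0,\dots,\Lambda^\ell)$
be the functional $u\mapsto\sum_l\Lambda^l(\tau_lu(x))$ on divergence
free polynomial fields of degree at most $\ell+1$. We claim that $\Xi$
is an immersion where $\Lambda^\ell\ne0$.

Suppose that $(a,\dot\Lambda)$ is in the kernel of its differential.
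Evaluating on $f(\cdot-x)$ with $f\in\mathcal P_{\ell+1}$ gives
$\Lambda^\ell(\partial_af)=0$. If $a\ne0$, then
$\partial_a:\mathcal P_{\ell+1}\to\mathcal P_\ell$ is onto. Indeed,
these fields are the divergences of skew tensors with homogeneous
polynomial entries, and $\partial_a$ is onto on scalar homogeneous
polynomials. So $a=0$, and then $\dot\Lambda=0$.

The map $y\mapsto(\psi(y),\Lambda_y)$ is continuous. Its composition
with $\Xi$ is $C^1$, because $\Def(Au)$ is $C^1$ for each $u$. An
immersion has smooth local left inverses, so $\psi$ is $C^1$. The same
argument applies to $\phi$.\eop

Fix a regular point $y_0$. Put $x_0=\psi(y_0)$ and $T=d\psi(y_0)$, and
use adapted coordinates at both points. For a field $z$ on either
manifold, write $z^{(r)}=r^{n/2}z(r\,\cdot)$. In the next lemma we
produce small scale fields whose images have no Killing tail.

\begin{lemma}\label{blowup}
Let $U_0\in\mathcal T$. There are a nonzero $\theta\in C_c^\infty(\R^n)$,
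a sequence $r\to0$, and smooth fields $u_r\in V(M)$ with the following
properties, where $w_r=Au_r$.
\begin{enumerate}
\item[{\rm (i)}] The fields $u_r$ and $w_r$ are supported in balls of
radius $Cr$ about $x_0$ and $y_0$, and their $H^s$ norms are
$O(r^{-s})$.
\item[{\rm (ii)}] $u_r^{(r)}\to U:=\theta*U_0$ in $C^\infty$, and
$w_r^{(r)}$ converges in $C^1$ to a divergence free field $W$.
\end{enumerate}
\end{lemma}

\pf Fix a normed space $\mathcal E$ of test functions of dimension
$n(n+1)/2+1$. For $\theta\in\mathcal E$, Lemmas \ref{carrier} and
\ref{C1} show that $A[\theta*U_0]_r$ is a Killing field outside a ball
of radius $Cr$ about $y_0$. The complement of this ball is connected.
So there is $\theta_r\in\mathcal E$ of norm one such that the image of
$u_r=[\theta_r*U_0]_r$ vanishes on the complement.

Since $A$ is bounded, $\|w_r\|_{H^s}\le Cr^{-s}$. Thus the $w_r^{(r)}$
have a common compact support, and they are bounded in $H^s$ by
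Poincar\'e's inequality. Passing to a subsequence gives (ii).\eop

The factor $\theta$ does no harm, for the following reason. Let
$E(\xi)$ be a continuous family of linear maps on $\xi^\perp$,
$\xi\ne0$. Suppose that $E\hat U=0$ for the field $U$ that Lemma
\ref{blowup} attaches to each $U_0$. Since $\hat\theta$ is analytic and
not identically zero, $E\hat U_0=0$. The vectors $\hat U_0(\xi)$ span
the complexification of $\xi^\perp$, so $E=0$. We call this argument
\textbf{cancellation}.

\begin{lemma}\label{conformal}
The map $T$ is conformal, and there is a sign $\varepsilon(y_0)$ such
that
\begin{equation}\label{main}
\Def(Av)(y_0)=\varepsilon(y_0)\,T^{-1}\Def v(x_0)\,T
\quad\text{for all }v\in V(M).
\end{equation}
\end{lemma}

\pf We proceed in three steps. The symbol $\Def_0$ denotes the
Euclidean deformation tensor.

\smallskip
\noindent(1) \emph{The order is at most one.} Let $\ell$ be the order.
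Apply \eqref{jet} to $u_r$ at the point $ry$, and multiply by
$r^{1+n/2}$. We get
\[
\Def_0W(y)+o(1)=r^{1-\ell}\big(\Lambda^\ell_{y_0}(\tau_\ell U(Ty))+o(1)\big).
\]
If $\ell\ge2$, then $\Lambda_{y_0}^\ell\tau_\ell U\equiv0$. By
cancellation the same holds for every $U_0\in\mathcal T$, and so
$\Lambda^\ell_{y_0}=0$. This is a contradiction, so $\ell\le1$. The
same is true for $A^{-1}$. By density, \eqref{jet} and its analogue for
$A^{-1}$ now hold near $y_0$ and $x_0$ for all $H^s$ fields.

\smallskip
\noindent(2) \emph{The symbols are conjugate.} Suppose that
$z_r\in V(M)$ and $Az_r$ have profiles $Z$ at $x_0$ and $Z'$ at $y_0$,
and that their $H^s$ norms are $O(r^{-s})$. Their rescalings are
bounded in $H^s_{\rm loc}$, so they converge to the profiles in
$C^1_{\rm loc}$. The profiles are divergence free. Rescaling
\eqref{jet} gives
\[
\Def_0Z'=\Lambda(\nabla Z)\circ T,\qquad\Lambda=\Lambda^1_{y_0}.
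\]
Take Fourier transforms, put $\zeta=T^T\xi$, and apply both sides to
$\zeta$. Since $\hat Z'(\zeta)\perp\zeta$, we obtain
\begin{equation}\label{multiplier}
\hat Z'(\zeta)=\Theta(\xi)\hat Z(\xi),\qquad
\Theta(\xi)b:=\frac{2\,\Lambda(b\otimes\xi)\zeta}{|\det T|\,|\zeta|^2}.
\end{equation}
In the same way, $A^{-1}$ gives a multiplier $\Theta'$ with
$\hat Z(\xi)=\Theta'(\zeta)\hat Z'(\zeta)$.

Apply this first to $z_r=u_r$, for which $Z=U$ and $Z'=W$. By
cancellation, $\Theta(\xi)$ maps $\xi^\perp$ into $\zeta^\perp$ and has
a left inverse. So it is an isomorphism between these spaces.

Apply it next to $z_r=J_{v,v}u_r$, for which $Az_r=J_{Av,Av}w_r$. By
Lemma \ref{profile}, the profiles are $\sigma_{v,v}(x_0,D)U$ and
$\sigma_{Av,Av}(y_0,D)W$. Equation \eqref{multiplier} and cancellation
give
\[
\sigma_{Av,Av}(y_0,\zeta)\,\Theta(\xi)=\Theta(\xi)\,\sigma_{v,v}(x_0,\xi)
\quad\text{on }\xi^\perp .
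\]
In particular, the two symbols have the same trace.

\smallskip
\noindent(3) \emph{Comparison of the poles.} Put
$a=\xi\cdot\Def v(x_0)\xi$ and $a'=\zeta\cdot\Def(Av)(y_0)\zeta$, and
regard both as quadratic forms in $\xi$. By \eqref{trace} there are
quadratic forms $q,q'$ with
\[
|T^T\xi|^4\big(a^2+|\xi|^2q\big)=|\xi|^4\big(a'^2+|T^T\xi|^2q'\big).
\]
Take for $v$ a test field at $x_0$. Then the prime $|\xi|^2$ does not
divide $a$, so it divides $|T^T\xi|^2$. Thus
$|T^T\xi|^2=\rho^2|\xi|^2$ for some $\rho>0$, and $T$ is conformal.

For arbitrary $v$, the identity now says that $|\xi|^2$ divides
$(a'-\rho^2a)(a'+\rho^2a)$. Both factors are traceless, so one of them
is zero. This is \eqref{main}, with a sign that might depend on $v$.
But a vector space is not the union of two proper subspaces, so one
sign works for all $v$.\eop

We need one classical regularity result: a conformal $C^1$
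diffeomorphism between smooth Riemannian manifolds without boundary is
smooth. In dimension two it is holomorphic or antiholomorphic in
isothermal coordinates. In higher dimensions the result is due to
Lelong-Ferrand; see \cite{LiSa2014}.

\begin{theorem}[Curvature rigidity]\label{rigidity}
Let $A:V(M)\to V(N)$ be a curvature isomorphism. Then
\[
A=\varepsilon\,\phi_*\circ(I+k),
\]
where $\phi:M\to N$ is a homothety, $\varepsilon=\pm1$, and
$k:V(M)\to\p(M)$ is a bounded linear map.
\end{theorem}

\pf (1) \emph{There are no exceptional points.} By \eqref{main}, at
regular points we have
\begin{equation}\label{norm}
|\lambda_y(v)|=|\Def v(\psi(y))|\quad\text{for all }v\in V(M).
\end{equation}
Let $y\in N$ be arbitrary. Choose regular points $y_i\to y$ such that
$\psi(y_i)$ converges to some $x$. Then $|\lambda_y(v)|=|\Def v(x)|$,
and test fields show that $x$ carries $\lambda_y$. So $F_N$ is empty,
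and by symmetry so is $F_M$.

Hence $\psi:N\to M$ is a homeomorphism, and \eqref{norm} holds
everywhere. It follows that the order is one at every interior point,
for $A$ and for $A^{-1}$. So all interior points are regular, and
$\psi$ is a conformal $C^1$ diffeomorphism of the interiors. It is
therefore smooth there. The sign in \eqref{main} is continuous, so it
is a constant $\varepsilon$.

\smallskip
\noindent(2) \emph{The conformal factor is constant.} Write
$\psi^*g_M=\rho^2g_N$. For $v\in V(M)$ let $X=\psi^*v$. The identity
$L_X(\rho^2g_N)=\psi^*L_vg_M$ reads
\[
\Def X+X(\log\rho)\,I=(d\psi)^{-1}(\Def v\circ\psi)\,d\psi .
\]
By \eqref{main}, the field $z=Av-\varepsilon X$ satisfies
\begin{equation}\label{confkilling}
\Def z=fI,\qquad f=\varepsilon X(\log\rho).
\end{equation}
Take $v=u_r$ from Lemma \ref{blowup}. Then $z$ is supported in a ball
of radius $Cr$. Integration by parts gives
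\[
\int2|\Def z|^2=\int\big(|\nabla z|^2+(\operatorname{div}z)^2
-\operatorname{Ric}(z,z)\big).
\]
Here $2|\Def z|^2=2nf^2\le n^2f^2=(\operatorname{div}z)^2$. So
$\int|\nabla z|^2\le C\int|z|^2\le Cr^2\int|\nabla z|^2$, and $z=0$ for
small $r$. Thus $f=0$, and in the limit $d\rho(y_0)(T^{-1}U)\equiv0$.
By cancellation, $d\rho(y_0)=0$.

So $\psi$ is a homothety of the interiors. It maps hypersurfaces
parallel to the boundary, and their normal geodesics, to objects of the
same kind. Hence it is smooth up to the boundary, and
$\phi=\psi^{-1}$ is a homothety.

\smallskip
\noindent(3) \emph{The remainder lies in $\p$.} By
\eqref{confkilling}, $\tilde A=\varepsilon\phi_*^{-1}A$ has the form
$I+k$, where $k$ is bounded and takes values in the Killing fields in
$V(M)$. In particular $k$ has finite rank. Since $\tilde A$ is a
curvature isomorphism, for $v\in\ker k$ and $u\in V(M)$ we have
\[
J_{v,ku}=J_{\tilde Av,\tilde Au}-J_{v,u}
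=\tilde AJ_{v,u}\tilde A^{-1}-J_{v,u}.
\]
This operator has finite rank. Lemma \ref{killing} gives $ku\in\p$.\eop

\section{Affine maps and affine functions on $\D(M)$}

\begin{definition}
A homeomorphism $\Phi$ between open subsets of $\D(M)$ and $\D(N)$ is
\textbf{affine} if $\Phi$ and $\Phi^{-1}$ take parametrized geodesics
to parametrized geodesics. A smooth function on an open subset of
$\D(M)$ is \textbf{affine} if it is affine along every geodesic.
\end{definition}

\begin{lemma}\label{smooth}
An affine homeomorphism is a smooth diffeomorphism, and it preserves
the connections.
\end{lemma}

\pf Fix $\eta$ and define $A$ by
$\Phi(\exp_\eta tu)=\exp_{\Phi(\eta)}(tAu)$ for small $t$. Then $A$ is
homogeneous and bijective. Near zero it is the expression of $\Phi$ in
normal coordinates, so it is continuous.

In normal coordinates, the midpoint of the short geodesic from $tu$ to
$tv$ is $\frac t2(u+v)+O(t^2)$. Since $\Phi$ preserves midpoints,
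\[
A\big(\tfrac12(u+v)+O(t)\big)=\tfrac12(Au+Av)+O(t).
\]
Letting $t\to0$ shows that $A$ is linear. So $\Phi$ is a smooth
diffeomorphism near $\eta$. It preserves the sprays, and these
determine the torsion free connections.\eop

The sign $\varepsilon=-1$ occurs in Theorem \ref{rigidity}. The next
lemma shows that it does not occur for affine maps.

\begin{lemma}\label{notsymmetric}
The geodesic symmetry $\exp_eu\mapsto\exp_e(-u)$ is not affine on any
neighborhood of $e$.
\end{lemma}

\pf Suppose that it is. Then the covariant derivative of the curvature
vanishes at $e$, and by right invariance it vanishes everywhere.

Let $z\in V$ be smooth and supported in a small interior ball $B$. Its
flow $\gamma(t)$ is a smooth curve in $\D$. Parallel transport along
$\gamma$, followed by right translation back to $e$, is a curvature
isomorphism $A_t$ of $V$. For smooth $v$, the derivative of $A_tv$ at
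$t=0$ is $-P\nabla_zv$. If $v$ vanishes on $B$, then $A_tv=v$.

Write $A_t=\varepsilon\phi_*(I+k)$ as in Theorem \ref{rigidity}, and
apply this to test fields outside $\overline B$. We find that $\phi$ is
the identity there, hence everywhere, and that $\varepsilon=1$. So
$A_tv-v\in\p$, and $P\nabla_zv\in\p$ for every smooth $v\in V$.

If $v$ is also supported in $B$, it follows that
$[z,v]=P\nabla_zv-P\nabla_vz$ is a Killing field supported in $B$. So
it is zero. But divergence free fields supported in a ball do not all
commute.\eop

\begin{lemma}\label{functions}
Let $\partial M=\varnothing$. Near each point, every affine function is
the composition of $\mathbf m$ with an affine function on $\p$.
\end{lemma}

\pf We may work at $e$. The differential of an affine function is
parallel, so its value $X$ at $e$ annihilates the range of $R$. It
suffices to show that $X=\langle K,\cdot\rangle$ with $K\in\p$.

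Regard $X$ as a divergence free distribution. For smooth $u$, formula
\eqref{jacobi} shows that $J_{u,u}P$ is a symmetric pseudodifferential
operator of order zero with principal symbol $\sigma_{u,u}$. So
$J_{u,u}PX=0$ and $QX=0$.

We claim that, for given $(x,\xi)$, the symbols $\sigma_{u,u}(x,\xi)$
have no common null vector $b\ne0$ in $\xi^\perp$. Suppose that they
do. Let $G$ be the Green function of the Laplacian, and put
$h(y)=\nabla_x^2G(x,y)(b,b)$. For $u$ supported away from $x$,
\[
0=b\cdot\sigma_{u,u}(x,\xi)b=-b\cdot\nabla_bS(u,u)(x)
=\pm\int_M\nabla^2h(u,u)\,\mu .
\]
Taking fields $u$ with an arbitrary profile in $\mathcal T$ at $y$, we
get $\nabla^2h(y)=0$ for all $y\ne x$. Then $h$ is bounded, which
contradicts the singularity of $G$. This proves the claim.

By elliptic regularity, $X$ is a smooth field. The symmetries of $R$
give $J_{v,X}=0$ for all $v$. By Theorem \ref{locality}(ii), $X$ is a
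Killing field, and by Lemma \ref{killing} it lies in $\p$.\eop

\section{Application to fluid dynamics}

The geodesics of $\D(M)$ are the solutions of the Euler equations in
Lagrangian form. So the affine homeomorphisms are exactly the
transformations of the configuration space that preserve fluid motions.

\subsection{The symmetries of the fluid motions}

\begin{theorem}\label{symmetries}
Let $\Phi:\mathcal U\to\mathcal U'$ be an affine homeomorphism between
open subsets of $\D(M)$ and $\D(N)$, and let $\eta_0\in\mathcal U$.
Then near $\eta_0$
\begin{equation}\label{form}
\Phi(\eta)=\phi\circ e^{c(\eta)}\circ\eta\circ\varphi .
\end{equation}
Here $\phi:M\to N$ is a homothety, $\varphi:N\to M$ is an
$H^s$-diffeomorphism with $\phi\circ\varphi\in\D(N)$, and $c$ is an
affine $\p(M)$-valued function with $c(\eta_0)=0$. Moreover:
\begin{enumerate}
\item[{\rm (i)}] if $\p(M)=0$ and $\mathcal U$ is connected, then
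$\Phi(\eta)=\phi\circ\eta\circ\varphi$ on all of $\mathcal U$;
\item[{\rm (ii)}] if $\partial M=\varnothing$, then $c=B\circ\mathbf m$,
where $\mathbf m(\eta_0)=0$ and $B$ is a linear map of $\p(M)$.
\end{enumerate}
Conversely, every map of the form \eqref{form} takes fluid motions to
fluid motions.
\end{theorem}

\pf Composing with right translations, we may assume that $\eta_0=e$
and $\Phi(e)=e$. By Lemma \ref{smooth}, $T_e\Phi$ is a curvature
isomorphism. By Theorem \ref{rigidity}, it equals
$\varepsilon\phi_*(I+k)$. Replacing $\Phi(\eta)$ by
$\phi^{-1}\circ\Phi(\eta)\circ\phi$, we may assume that $M=N$ and
$T_e\Phi=\varepsilon(I+k)$.

Normalize $\mathbf m$ by $\mathbf m(e)=0$. The function
$c=\mathbf m\circ\Phi-\varepsilon\mathbf m$ is affine, and
$dc(e)=\varepsilon k$. By Lemma \ref{flat}(iii), the smooth map
\[
\eta\longmapsto e^{-c(\eta)}\circ\Phi(\eta)
\]
takes geodesics to geodesics. Its differential at $e$ is
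$\varepsilon I$, so it sends $\exp_eu$ to $\exp_e(\varepsilon u)$.
Lemma \ref{notsymmetric} gives $\varepsilon=1$, and the map is the
identity near $e$. Undoing the normalizations gives \eqref{form}.

For (i), note that the set where two affine diffeomorphisms have the
same $1$-jet is both open and closed. Statement (ii) is Lemma
\ref{functions}. The converse follows from Lemma \ref{flat}(iii).\eop

When $M$ has a boundary and $\p(M)\ne0$, we do not determine the affine
function $c$ further, except for the isometries treated in Theorem
\ref{isometries}.

\subsection{The Lagrangian flow determines the container}

The Lagrangian flow of the fluid is the geodesic flow on $T\D(M)$. A
homeomorphism $\Psi$ between open subsets of $T\D(M)$ and $T\D(N)$ is a
\textbf{conjugacy} if $\Psi$ and $\Psi^{-1}$ take integral curves to
integral curves, with their time parameter. We do not assume that
$\Psi$ preserves the fibers, the energy or the symplectic form.

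\begin{theorem}\label{conjugacy}
There is a conjugacy whose domain contains a state of rest if and only
if $M$ and $N$ are homothetic. The restriction of such a conjugacy to
the zero section is locally of the form \eqref{form}.
\end{theorem}

\pf A homothety gives a conjugacy, by the first example of Section 1.
Conversely, let $\Psi$ be a conjugacy. The constant integral curves are
the zero vectors. So $\Psi$ restricts to a homeomorphism $\Phi$ between
open subsets of the zero sections. By Theorem \ref{symmetries}, it
suffices to show that $\Phi$ is affine.

Let $\gamma:[0,1]\to\D(M)$ be a geodesic in the domain of $\Phi$. For
small $\delta>0$, the curve $t\mapsto\delta\dot\gamma(\delta t)$,
$0\le t\le1/\delta$, is an integral curve in the domain of $\Psi$.
Hence the base point $\gamma_\delta(\tau)$ of
$\Psi(\delta\dot\gamma(\tau))$ describes a geodesic as $\tau$ runs over
$[0,1]$.

As $\delta\to0$, the curves $\gamma_\delta$ converge uniformly to
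$\Phi\circ\gamma$. On small subintervals they are short geodesics, and
short geodesics depend continuously on their endpoints. So
$\Phi\circ\gamma$ is a geodesic. The same argument applies to
$\Phi^{-1}$.\eop

\subsection{The isometries of the $L^2$ distance}

Let $d(\eta,\eta')$ be the infimum of the $L^2$ lengths of piecewise
smooth curves from $\eta$ to $\eta'$. Since the metric is weak, the
Gauss lemma does not show that short geodesics minimize. We use instead
the argument of \cite{Br1989}, adapted to manifolds.

\begin{lemma}\label{brenier}
If $\|u\|_{H^s}$ is small, then $\exp_e(tu)$, $0\le t\le1$, is the
unique minimizer of the action among piecewise smooth curves with the
same endpoints. In particular $d(e,\exp_eu)=\|u\|_{L^2}$.
\end{lemma}

\pf Put $\delta=\|u\|_{H^s}$. The particles have speed $O(\delta)$, and
the pressure $\varpi$, normalized to have mean zero, is $O(\delta^2)$
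in $C^2$. Embed $M$ isometrically in a closed manifold of the same
dimension, and extend $\varpi$ with a comparable bound. Each particle
path solves $\nabla_t\dot\gamma=-\nabla\varpi$. This is the
Euler--Lagrange equation of
\[
\mathcal A(\gamma)=\int_0^1\big(\tfrac12|\dot\gamma|^2-\varpi(t,\gamma)\big)\,dt .
\]

A minimizer of $\mathcal A$ with the same endpoints exists. It solves
this equation and has kinetic action $O(\delta^2)$, so its initial
speed is $O(\delta)$. For solutions of the equation, the map from the
initial velocity to the final point is $C^1$ close to the Riemannian
exponential map. So it is injective on a fixed small ball. Hence the
particle path is the unique minimizer of $\mathcal A$.

Now integrate over the particles. The contribution of the pressure is
the same for all curves of volume preserving maps, and the lemma
follows.\eop

\begin{theorem}\label{isometries}
Let $\Phi$ be a homeomorphism between open subsets of $\D(M)$ and
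$\D(N)$. It preserves $d$ locally if and only if near each point
$\eta_0$ it has the form
\[
\Phi(\eta)=\phi\circ e^{(O-I)\mathbf m(\eta)}\circ\eta\circ\varphi ,
\]
where $\phi:M\to N$ is an isometry, $O$ is an orthogonal map of
$\p(M)$, $\mathbf m(\eta_0)=0$, and $\varphi$ is as in Theorem
\ref{symmetries}.
\end{theorem}

\pf Suppose that $\Phi$ preserves $d$ locally. Let
$\gamma:[0,1]\to\D(M)$ be a geodesic in a small neighborhood, and let
$0<t<1$. Consider the broken short geodesic that passes through
$\Phi(\gamma(0))$, $\Phi(\gamma(t))$ and $\Phi(\gamma(1))$ at the times
$0$, $t$ and $1$. By Lemma \ref{brenier} and right invariance, it has
constant speed and minimal length. So it minimizes the action, and it
is the short geodesic between its endpoints. Thus $\Phi\circ\gamma$ is
a geodesic with the same speed as $\gamma$. The same holds for
$\Phi^{-1}$.

Therefore $\Phi$ has the form \eqref{form}, and its right trivialized
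differential $\phi_*(I+k)$ at $\eta_0$ preserves the $L^2$ norm.
Restricting to $\ker k$ shows that $\phi$ is an isometry. Then $I+k$
preserves the $L^2$ product and maps $\p$ onto itself, so it preserves
$\p^\perp$. As $k$ takes values in $\p$, it vanishes on $\p^\perp$.
Hence $k=(O-I)\pr$ with $O$ orthogonal. An affine function is locally
determined by its $1$-jet, so $c=(O-I)\mathbf m$.

Conversely, let $i=e^{(O-I)\mathbf m(\eta)}$. Since $\p$ is abelian,
$i_*$ fixes $\p$ pointwise and preserves $\p^\perp$. The right
trivialized differential of $\Phi$ at $\eta$ is
\[
u\longmapsto\phi_*\big(O\pr u+i_*(u-\pr u)\big),
\]
which preserves the $L^2$ norm. So $\Phi$ takes short geodesics to
geodesics of the same length. By Lemma \ref{brenier}, it preserves $d$
locally.\eop

\subsection{Reduction by stages}

Let $\D_0$ be the identity component of $\D(M)$, and let $Iso(M)$ be
the isometry group of $M$.

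\begin{corollary}
Assume that $\p(M)=0$. For a homeomorphism $\Phi$ of $\D_0$ the
following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $\Phi$ and $\Phi^{-1}$ take fluid motions to fluid
motions.
\item[{\rm (ii)}] $\Phi$ preserves the distance $d$.
\item[{\rm (iii)}] $\Phi(\eta)=i\circ\eta\circ i^{-1}\circ\varphi$ for
some $i\in Iso(M)$ and $\varphi\in\D_0$.
\end{enumerate}
The map that $\Phi$ induces on the first reduced space
$V=T\D_0/\D_0$ is $u\mapsto i_*u$.
\end{corollary}

\pf Theorem \ref{isometries} shows that (ii) implies (i). Assume (i).
Theorem \ref{symmetries}(i) applies, and a homothety of a compact
manifold onto itself is an isometry. This gives (iii) with
$\varphi=\Phi(e)$. The maps in (iii) preserve lengths, which gives
(ii). They send the Eulerian velocity $u$ to $i_*u$.\eop

Thus, when $\p(M)=0$, the relabelings and the isometries of the
container account for every symmetry of the configuration space, and
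the reduction of \cite{GBRa2006} has no third stage, apart from the
finite group of orientation classes. When $\p(M)\ne0$, the additional
local isometries are the orthogonal maps of the flat factor described
in Theorem \ref{isometries}.

\end{document}
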